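\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\newtheorem{claim}{Claim}
\numberwithin{equation}{thm}
\def\Hom{\mathsf{Hom}}
\def\lhom{\mathsf{\underline{Hom}}}
\def\End{\mathsf{End}}
\def\Ext{\mathsf{Ext}}
\def\Tor{\mathsf{Tor}}
\def\syz{\mathsf{\Omega}}
\def\cm{\mathsf{CM}}
\def\lcm{\mathsf{\underline{CM}}}
\def\db{\mathsf{D^b}}
\def\ds{\mathsf{D_{sg}}}
\def\kb{\mathsf{K^b}}
\def\st{\mathsf{S}}
\def\LL{\mathsf{L}}
\def\HH{\mathsf{H}}
\def\EE{\mathbb{E}}
\def\proj{\operatorname{\mathsf{proj}}}
\def\Proj{\operatorname{\mathsf{Proj}}}
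\def\mod{\operatorname{\mathsf{mod}}}
\def\lmod{\operatorname{\mathsf{\underline{mod}}}}
\def\gp{\operatorname{\mathsf{Gproj}}}
\def\thick{\operatorname{\mathsf{thick}}}
\def\tails{\operatorname{\mathsf{tails}}}
\def\qgr{\operatorname{\mathsf{qgr}}}
\def\reg{\operatorname{\mathsf{reg}}}
\def\Ker{\operatorname{\mathsf{Ker}}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\g{\mathfrak{g}}
\def\Z{\mathbb{Z}}
\def\tg{\widetilde{G}}
\def\cM{(\mathbf{M})}
\def\cT{(\mathbf{T})}
\begin{document}
\title[Split singularity categories and tangent cones]{Split singularity categories, tangent cones\\ and regularity for resolving subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Matsui and Takahashi proved that, among nonregular complete Gorenstein local rings with algebraically closed residue field of characteristic zero, exactly the $(\mathsf{A}_1)$-singularities have a regular stable category of maximal Cohen--Macaulay modules.
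We solve the same problem for all noetherian local rings $R$ of residue characteristic zero: the stable module category of $R$ is regular if and only if the tangent cone of $R$ has Castelnuovo--Mumford regularity at most one and defines a regular projective scheme.
Over Gorenstein rings and Golod rings with arbitrary residue field, we determine all resolving subcategories with regular stable category.
We also compute the singularity category of the stable category of any resolving subcategory of an abelian category, with no Gorenstein hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

The singularity category $\ds(R)=\db(\mod R)/\kb(\proj(\mod R))$ of a commutative noetherian local ring $R$, introduced by Buchweitz \cite{Bu}, vanishes precisely when $R$ is regular.
The construction also applies to an additive category $\C$ with pseudokernels.
In that case the finitely presented contravariant functors on $\C$ form an abelian category $\mod\C$, and one sets
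$$
\ds(\C)=\db(\mod\C)/\kb(\proj(\mod\C)).
$$
One calls $\C$ {\em regular} if $\ds(\C)=0$, that is, if all objects of $\mod\C$ have finite projective dimension.

Let $\A$ be an abelian category with enough projectives.
Matsui and Takahashi \cite{MT} studied these notions for the stable category $\underline\X=\X/\proj\A$ of a {\em quasi-resolving} subcategory $\X$ of $\A$.
This means that $\X$ contains $\proj\A$ and is closed under finite direct sums and kernels of epimorphisms, as every resolving subcategory is.
Their main results \cite[Theorems 1.4 and 1.5]{MT} include the following.

\begin{thm}[Matsui--Takahashi]\label{MT}
\begin{enumerate}[\rm(1)]
\item
Let $\X$ be quasi-resolving.
Assume that, for some $n$, the category $\Y=\syz^n\X$ consists of Gorenstein projective objects and is closed under cosyzygies.
Then $\underline\Y$ is triangulated and $\ds(\underline\X)\cong\lmod\underline\Y$.
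\item
Let $R$ be a nonregular complete Gorenstein local ring whose residue field $k$ is algebraically closed of characteristic zero.
Then $\lcm(R)$ is regular if and only if $R\cong k[[x_0,\dots,x_d]]/(x_0^2+\cdots+x_d^2)$.
This holds if and only if $R$ is a complete intersection and some resolving subcategory containing a module of maximal complexity has a regular stable category.
In that case every resolving subcategory has a regular stable category.
\end{enumerate}
\end{thm}

Ogawa \cite{Og} extended the singular equivalence in (1) by means of Auslander--Buchweitz approximations, replacing the projectives by a cotilting subcategory.
For the stable categories $\underline\X$ themselves, both parts of Theorem \ref{MT} depend on a Gorenstein hypothesis.
The proof of (2) also depends on the classification of the Auslander--Reiten quivers of simple singularities.
This leaves the following question.

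\begin{ques}
What is $\ds(\underline\X)$ in the absence of a Gorenstein hypothesis, and over which local rings does it vanish?
\end{ques}

Let $\st(\X)$ be the subcategory of $\db(\A)/\kb(\proj\A)$ formed by the shifts of objects of $\X$.
We call a morphism $f$ {\em split} if $f=fgf$ for some $g$, and we call a category {\em split} if all its morphisms are.
Our first result removes the hypothesis from Theorem \ref{MT}(1).

\begin{thm}\label{thma}
For every quasi-resolving subcategory $\X$ of $\A$, the category $\st(\X)$ is triangulated, and there is a triangle equivalence
$$
\ds(\underline\X)\cong\lmod\st(\X).
$$
In particular, $\underline\X$ is regular if and only if $\st(\X)$ is split.
\end{thm}

Now let $(R,\m,k)$ be a local ring.
Its {\em tangent cone} $G=\bigoplus_{i\ge0}\m^i/\m^{i+1}$ is a quotient of the polynomial ring $P=\mathsf{Sym}_k(\m/\m^2)$.
Consider the condition
$$
\cM\qquad\text{$\reg G\le1$, and the scheme $\Proj G$ is regular.}
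$$
The inequality says that the kernel of $P\to G$ is generated by quadrics and has a linear free resolution.
The empty scheme counts as regular.
The main result of this paper is the following.

\begin{thm}\label{thmb}
Let $R$ be a nonregular local ring.
Assume that $k$ has characteristic zero, or that $R$ is Gorenstein, or that $R$ is Golod.
Then the following are equivalent.
\begin{enumerate}[\rm(1)]
\item
$\lmod R$ is regular.
\item
$\underline\X$ is regular for every quasi-resolving subcategory $\X$ of $\mod R$.
\item
$\underline\X$ is regular for some quasi-resolving subcategory $\X$ of $\mod R$ containing a syzygy of $k$.
\item
$\ds(R)$ is split.
\item
$R$ satisfies $\cM$.
\end{enumerate}
Condition {\rm(5)} implies the other four over every local ring.
\end{thm}

Here $R$ need not be complete or Cohen--Macaulay.
For Cohen--Macaulay rings of dimension at least two with algebraically closed residue field, $\cM$ says that $G$ is the coordinate ring of a smooth variety of minimal degree.
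Thus the quadrics of Theorem \ref{MT}(2) are joined by the smooth rational normal scrolls and the Veronese surface, and by nothing else (Corollary \ref{cm}).

Over a Gorenstein ring we can treat every subcategory.
The next theorem removes from Theorem \ref{MT}(2) the assumptions on completeness, on the residue field, on being a complete intersection, and on complexity.

\begin{thm}\label{thmc}
Let $R$ be a Gorenstein local ring and $\X$ a quasi-resolving subcategory of $\mod R$.
Then $\underline\X$ is regular if and only if one of the following holds.
\begin{enumerate}[\rm(1)]
\item
All modules in $\X$ have finite projective dimension.
\item
$\widehat R\cong Q/(f)$, where $(Q,\n)$ is a regular local ring, $f\in\n^2\setminus\n^3$, and the initial form of $f$ defines a regular projective quadric.
\end{enumerate}
\end{thm}

Some cases of the implication (5) $\Rightarrow$ (4) in Theorem \ref{thmb} are known.
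The case $\m^2=0$ is due to Chen \cite{Ch}.
The cones over the rational normal curves and over the Veronese surface are singularly equivalent to such rings; see Kalck \cite{Ka} and the references there.
For quadrics the implication reflects the semisimplicity of Clifford algebras; see \cite{SV}.
To our knowledge, the general implication is new, and so is its converse for non-Gorenstein rings.

We work with the Yoneda algebra $E=\Ext_R^*(k,k)$ in place of Auslander--Reiten quivers.
Section \ref{s2} proves Theorem \ref{thma}.
Section \ref{s3} derives from splitting a condition on truncations of $E$-modules.
Section \ref{s4} shows that $\cM$ implies splitting.
Section \ref{s5} shows that splitting forces $R$ to be Golod; this is the only place where characteristic zero is needed.
Section \ref{s6} determines the tangent cone and completes the proofs of Theorems \ref{thmb} and \ref{thmc}.

\begin{conv}
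Subcategories are full and closed under isomorphism, and $\A$ is an essentially small abelian category with enough projectives.
Local rings are commutative and noetherian.
From Section \ref{s3} on, $(R,\m,k)$ is a nonregular local ring of embedding dimension $e$, and $G,P$ are as above.
We write $K$ for the Koszul complex on a minimal generating set of $\m$, and $F$ for the minimal free resolution of $k$.
We put $\db(R)=\db(\mod R)$, and write $\thick k$ for the thick subcategory of $\ds(R)$ generated by $k$.
The graded $k$-dual is denoted by $(-)^*$.
\end{conv}

\section{Singularity categories of stable categories}\label{s2}

In this section $\X$ is a quasi-resolving subcategory of $\A$, and our aim is Theorem \ref{thma}.
We start with some standard facts.

\begin{rem}\label{basic}
\begin{enumerate}[(1)]
\item
Every object of $\st(\A)=\db(\A)/\kb(\proj\A)$ is a shift of an object of $\A$.
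For $M,N\in\A$ one has $\syz M\cong M[-1]$ and
$$
\Hom_{\st(\A)}(M,N)=\varinjlim_n\lhom_\A(\syz^nM,\syz^nN);
$$
see \cite{KV} and \cite[\S3]{Be}.
In particular $\st(\mod R)=\ds(R)$.
\item
For a morphism $f:B\to C$ in an additive category, let $F_f$ be the cokernel of $\Hom(-,f)$.
It is projective if and only if the image of $\Hom(-,f)$ is a direct summand of $\Hom(-,C)$.
By Yoneda's lemma, this holds if and only if $f$ is split.
\item
If $f\oplus0$ is split, then so is $f$.
Hence the thick closure of a split triangulated subcategory is split.
\item
For a triangulated category $\T$, the abelian category $\mod\T$ is Frobenius, and $\ds(\T)$ is equivalent to its stable category $\lmod\T$; see \cite[Proposition 3.6]{MT} and \cite[Corollary 4.13]{Be}.
\end{enumerate}
\end{rem}

\begin{lem}\label{arrow}
Every morphism in $\st(\X)$ is isomorphic to a shift of an epimorphism in $\A$ between objects of $\X$.
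Consequently, $\st(\X)$ is a triangulated subcategory of $\st(\A)$.
\end{lem}

\begin{proof}
As $\X$ is closed under syzygies, any two objects of $\st(\X)$ can be written as $X[i]$ and $Y[i]$ with $X,Y\in\X$ and the same $i$.
By Remark \ref{basic}(1), a morphism between them is a shift of a morphism $\syz^nX\to\syz^nY$ in $\A$.
Adding a projective to the source makes it an epimorphism.
Its kernel lies in $\X$, so its cone lies in $\st(\X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thma}]
Put $\T=\st(\X)$.
The canonical functor $\iota:\underline\X\to\T$ extends to a right exact functor $\iota_!:\mod\underline\X\to\mod\T$ with $\iota_!F_f=F_{\iota f}$.

Every object of $\mod\underline\X$ has the form $F_f$ for an exact sequence $0\to A\to B\xrightarrow{f}C\to0$ with terms in $\X$.
By \cite[Proposition 2.11]{MT}, it has a projective resolution by the functors represented by
$$
\cdots\to\syz A\to\syz B\to\syz C\to A\to B\to C.
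$$
Up to signs, $\iota$ sends this to the sequence obtained by rotating the exact triangle $A\to B\to C\to A[1]$.
So $\iota_!$ sends the resolution to a projective resolution.
Therefore $\iota_!$ is exact, and it induces a triangle functor
$$
\Phi:\ds(\underline\X)\to\ds(\T)\cong\lmod\T.
$$
The same resolutions show that $\syz^{3n}F_f=F_{\syz^nf}$ in $\mod\underline\X$, and that $\syz^{3n}F_h=F_{h[-n]}$ in $\mod\T$ for each morphism $h$ of $\T$.
The latter formula and Lemma \ref{arrow} imply that $\Phi$ is dense.

Any two objects of $\ds(\underline\X)$ are, up to a common shift, of the form $F_f,F_g$.
A homomorphism $\alpha:F_{\iota f}\to F_{\iota g}$ is induced by a commutative square $\iota f\to\iota g$ in $\T$.
Completing the square to a morphism of triangles gives a morphism of the resolutions.
Hence $\syz^{3n}\alpha$ is induced by the square shifted by $[-n]$.
For $n\gg0$, Remark \ref{basic}(1) shows that the shifted square is the image of a commutative square $\syz^nf\to\syz^ng$ in $\underline\X$.
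Thus $\alpha[-3n]$ is in the image of $\Phi$, and $\Phi$ is full.

Suppose that $\Phi(F_f)=0$.
Then $\iota f$ is split by Remark \ref{basic}(2), so $\syz^nf$ is split in $\underline\X$ for $n\gg0$ by Remark \ref{basic}(1).
Hence $\syz^{3n}F_f$ is projective, and $F_f=0$ in $\ds(\underline\X)$.

Faithfulness now follows by Rickard's argument \cite{Ri}.
Let $X\xrightarrow{u}Y\xrightarrow{v}Z\to X[1]$ be an exact triangle with $\Phi(u)=0$.
By fullness there is $w$ with $\Phi(wv)=1$.
The cone of $wv$ is killed by $\Phi$, so $wv$ is invertible and $u=0$.

Finally, $\lmod\T=0$ if and only if $\T$ is split, by Remark \ref{basic}(2).
\end{proof}

\begin{rem}
In the situation of Theorem \ref{MT}(1), the functor $\syz$ is an autoequivalence of $\underline\Y$.
Hence $\underline\Y\cong\st(\Y)=\st(\X)$, and we recover that result.
More generally, $\underline\X$ and $\underline{\X'}$ have equivalent singularity categories whenever each object of either subcategory has a syzygy in the other.
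For example, $\ds(\lmod R)\cong\ds(\lcm(R))$ for every Cohen--Macaulay local ring $R$.
\end{rem}

\section{Modules over the Yoneda algebra}\label{s3}

This section fixes our tools and derives the first consequences of splitting.
Put $E=\bigoplus_iE_i$ with $E_i=\Ext_R^i(k,k)$.
By an {\em $E$-module} we mean a graded left module that is bounded below and finite-dimensional in each degree.
For $M\in\db(R)$ we have the $E$-module
$$
\EE(M)=\textstyle\bigoplus_i\Hom_{\db(R)}(M,k[i]).
$$
If $W$ is a finite direct sum of shifts of $k$, then $\EE(W)$ is free and $\Hom_{\db(R)}(M,W)\cong\Hom_E(\EE(W),\EE(M))$.

\begin{rem}\label{lie}
We use the following results on the {\em homotopy Lie algebra} $\pi=\bigoplus_{i\ge1}\pi^i$ of $R$.
\begin{enumerate}[(1)]
\item
The resolution $F$ is a DG algebra with divided powers.
Its $R$-linear derivations compatible with divided powers form a DG Lie subalgebra $\g$ of $\End_R(F)$ with cohomology $\pi$.
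The inclusion identifies $E$ with the enveloping algebra $U\pi$, and the Poincar\'e--Birkhoff--Witt theorem holds \cite[Theorem 10.2.1]{Av}.
One has $\pi^1=E_1=(\m/\m^2)^*$, and $\dim_k\pi^2$ is the number of relations in a minimal Cohen presentation of $\widehat R$.
\item
The Hopf algebra $E$ is free on either side over each graded Hopf subalgebra \cite[Theorem 4.4]{MM}.
Put $B=U\pi^{\ge2}$.
Then $k\otimes_BE$ is the exterior algebra $\Lambda$ on $\pi^1$.
\item
The ring $R$ is Golod if and only if $\pi^{\ge2}$ is a free Lie algebra; see \cite{Av86} and \cite[\S10.2]{Av}.
In that case $B$ is the tensor algebra on a finite-dimensional space $V$ concentrated in degrees $2,\dots,e+1$.
\end{enumerate}
\end{rem}

Next come two complexes familiar from Koszul duality.

\begin{dfn}
Let $x_1,\dots,x_e$ be a basis of $P_1$, and $\xi_1,\dots,\xi_e$ the dual basis of $E_1$.
Let $\tg$ be the quotient of $P$ by the quadrics $\sum_{a,b}\lambda(\xi_a\xi_b)x_ax_b$ with $\lambda\in E_2^*$.
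\begin{enumerate}[(1)]
\item
For a $\tg$-module $N$ and an $E$-module $C$, we make $N\otimes_kC^*$ a complex with $N\otimes C_i^*$ in homological degree $i$.
Its differential is $\sum_ax_a\otimes\xi_a^*$, where $\xi_a^*$ is dual to multiplication by $\xi_a$.
\item
For a finitely generated graded $\tg$-module $M$, let $\LL(M)$ be the complex whose $p$th term is the free $E$-module $E\otimes_kM_p^*$, generated in degree $p$.
Its differential is $u\otimes\mu\mapsto\sum_au\xi_a\otimes\mu x_a$.
\end{enumerate}
\end{dfn}

\begin{rem}\label{ce}
\begin{enumerate}[(1)]
\item
The action of $E_1$ on $E$ is given by the connecting maps of $0\to\m/\m^2\to R/\m^2\to k\to0$, that is, by the differential of $F$ modulo $\m^2$.
Hence the {\em linear part} of $F$, formed by the maps $\m^jF_i/\m^{j+1}F_i\to\m^{j+1}F_{i-1}/\m^{j+2}F_{i-1}$, is $G\otimes E^*$ with the above differential, up to sign.
Since this differential squares to zero, $P\to G$ factors through a surjection $\tg\to G$.
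\item
Let $A$ be the Chevalley--Eilenberg algebra of $\pi$.
It is the free strictly graded-commutative algebra on $\pi^*$, with $(\pi^{i+1})^*$ in homological degree $i$.
Word length in $A$ is called {\em weight}.
The differential $\delta$ is dual to the bracket and the squaring map, and it raises weight by one.
Thus $A_0=P$ and $\HH_0(A)=\tg$.

For an $E$-module $C$, the standard cochain complex $A\otimes C^*$ is a semifree DG $A$-module, with $C_i^*$ in degree $i$ and weight $0$.
Its homology in degree $i$ and weight $p$ is dual to $\Tor_p^E(k,C)_{p+i}$; see \cite{Pr}.
For a $\tg$-module $N$ one has $N\otimes_A(A\otimes C^*)\cong N\otimes C^*$.
\item
Let $A^{(m)}$ be the quotient of $A$ by the ideal generated by $(\pi^{<m})^*$.
This is the Chevalley--Eilenberg algebra of $\pi^{\ge m}$.
Hence $U\pi^{\ge m}$ has finite global dimension if and only if $\HH(A^{(m)})$ is bounded in weight.
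\end{enumerate}
\end{rem}

\begin{dfn}
\begin{enumerate}[(1)]
\item
Let $\tails E$ be the category of $E$-modules with morphism sets $\varinjlim_n\Hom_E(C_{\ge n},C')$, and let $\qgr E$ be its subcategory of finitely presented modules.
If $E$ is graded left coherent and $k$ is finitely presented, then $\qgr E$ is abelian: it is the quotient of the category of finitely presented modules by the finite-dimensional ones.
\item
We say that $E$ satisfies $\cT$ if, for every finitely presented $E$-module $C$, the inclusion $C_{\ge n}\to C$ factors through a finitely generated free module for $n\gg0$.
\end{enumerate}
\end{dfn}

The functor $\EE$ sends perfect complexes to finite-dimensional modules.
So it induces a contravariant functor $\ds(R)\to\tails E$.

\begin{prop}\label{tail}
Suppose that $\thick k$ is split.
Then $E$ satisfies $\cT$, it is graded left coherent, and $k$ is a finitely presented $E$-module.
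\end{prop}

\begin{proof}
Let $\phi:L_1\to L_0$ be a homomorphism of finitely generated free $E$-modules, with kernel $Z$ and cokernel $C$.
Then $\phi=\EE(f)$ for a morphism $f$ between finite sums of shifts of $k$, so $\phi$ is split in $\tails E$.
Thus there are $n$ and $\psi:(L_0)_{\ge n}\to L_1$ with $\phi\psi\phi=\phi$ on $(L_1)_{\ge n}$.
The map $1-\phi\psi$ induces a map $C_{\ge n}\to L_0$ lifting the inclusion into $C$.
This proves $\cT$.

For coherence we must show that $Z$ is finitely generated.
The map $\rho=1-\psi\phi:(L_1)_{\ge n}\to Z$ is the identity on $Z_{\ge n}$.
Choose $a$ such that the entries of $\phi$ lie in $E_{\le a}$, and let $E'$ be the subalgebra generated by $E_{\le a}$.
It is a finitely generated Hopf subalgebra, and $\phi=E\otimes_{E'}\phi'$ for a map $\phi':L_1'\to L_0'$ of finitely generated free $E'$-modules.
By flatness, $Z$ is generated over $E$ by $Z'=\Ker\phi'$.
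Since $E'$ is a finitely generated algebra, $(L_1')_{\ge n}$ is a finitely generated $E'$-module.
Now
$$
Z'_{\ge n}\subseteq\rho((L_1')_{\ge n})\subseteq Z,
$$
and $Z'_{<n}$ is finite-dimensional.
Hence $Z$ is finitely generated.

By coherence, the complexes $M$ with $\EE(M)$ finitely presented form a thick subcategory of $\db(R)$.
It contains $k$, and hence $K$.
So $\EE(K)$ is a nonzero finite-dimensional module that is finitely presented.
A shift of $k$ is its quotient by a finite-dimensional submodule, and is therefore finitely presented.
\end{proof}

\section{A sufficient condition for splitting}\label{s4}

Throughout this section we assume that $R$ satisfies $\cM$, with no restriction on $k$.
We shall embed $\ds(R)$ into a semisimple abelian category.
The first lemma is a standard property of isolated singularities; compare \cite{T14}.

\begin{lem}\label{gen}
One has $\ds(R)=\thick k$.
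The bounded derived category of finitely generated graded $G$-modules is the thick closure of the twists of $G$ and $k$.
\end{lem}

\begin{proof}
Every closed point of the blowup of $\m$ lies on the regular Cartier divisor $\Proj G$.
So the blowup is regular, and hence so is the punctured spectrum of $R$.
A high syzygy of an $R$-module $M$ is then locally free on the punctured spectrum.
It follows that a power of $\m$ annihilates the identity of $M$ in $\ds(R)$.
Let $K'$ be the Koszul complex on high powers of generators of $\m$.
Then $M$ is a direct summand of $K'\otimes_RM$ in $\ds(R)$, and this complex has homology of finite length.
Thus $M\in\thick k$.

The ring $G$ is regular away from $G_+$, so the same argument with homogeneous elements proves the second assertion.
\end{proof}

\begin{prop}\label{ss}
The algebra $E$ is graded left coherent, $k$ is finitely presented, and $\Ext_E^2(C,E(i))=0$ for all $E$-modules $C$ and all $i$.
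Every object of $\qgr E$ is projective.
In particular, $E$ satisfies $\cT$.
\end{prop}

\begin{proof}
Since $\reg G\le1$, the algebra $G$ is Koszul and Golod \cite{BF}.
As $G$ is Koszul, the linear part $G\otimes E^*$ of $F$ is a resolution of $k$ \cite[Proposition 1.5]{HI}.
Dualizing its strands gives exact sequences $G_2^*\otimes E_{i-2}\to E_1\otimes E_{i-1}\to E_i\to0$ for $i\ge2$.
Hence $E$ is the quadratic dual of $G$, so that $E\cong\Ext_G^*(k,k)$ and $G=\tg$.
The assertions only concern the algebra $E$, so we may replace $R$ by the Golod ring $G_{G_+}$.

Now $B$ is the tensor algebra on a finite-dimensional space $V$, and graded submodules of free $B$-modules are free.
As $E$ is a finitely generated free $B$-module, $E$ is coherent and $k$ is finitely presented.
If $C$ is finitely presented, then $\Tor_1^B(k,C)=\Ker(V\otimes C\to C)$ is finite-dimensional.
Its subspace $\Tor_1^B(k,C_{\ge n})$ lies in degrees greater than $n$.
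Hence $C_{\ge n}$ is free over $B$ for $n\gg0$.

{\em Step 1: $E$ is projective in $\qgr E$.}
An epimorphism onto $E$ is represented by a homomorphism $C\to E$ with finite-dimensional cokernel.
For $j\gg0$ its image contains $EB_{\ge j}\cong E\otimes_BB_{\ge j}$, which is a free submodule of finite codimension.
So the epimorphism splits in $\qgr E$.

{\em Step 2: $E$ is injective in $\qgr E$.}
The ordered monomials $\xi_I$ with $I\subseteq\{1,\dots,e\}$ form a basis of $E$ over $B$ on either side.
The filtration by $\sum_{|I|\le s}B\xi_I$ is multiplicative, with associated graded algebra $B\otimes\Lambda$.
Let $\lambda:E\to B$ be the left $B$-linear map taking the coefficient of $\xi_1\cdots\xi_e$.
For homogeneous $b\in B$ and $|I|+|J|\le e$, the element $\lambda(\xi_I\xi_Jb)$ is $\pm b$ if $I$ and $J$ are complementary, and is zero otherwise.
By triangularity, the $E$-linear map
$$
E\to\Hom_B(E,B),\qquad u\mapsto(v\mapsto\lambda(vu))
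$$
is bijective.
Hence, taking homomorphisms of all degrees, $\Ext_E^j(C,E)\cong\Ext_B^j(C,B)$.
This vanishes for $j\ge2$, and also for $j=1$ if $C$ is free over $B$.

A monomorphism from $E$ in $\qgr E$ is represented by an injection from some $E_{\ge n}$.
Pushing out along $E_{\ge n}\to E$, we may assume that it comes from an exact sequence $0\to E\to C'\to C\to0$ of finitely presented modules.
The pullback of this sequence to a high truncation of $C$ splits.
So the sequence splits in $\qgr E$.

{\em Step 3: every object $C$ of $\qgr E$ is projective.}
We may replace $C$ by truncations and twists, so assume first that $C$ is free over $B$.
Then $\Tor^E(k,C)\cong\Tor^\Lambda(k,k\otimes_BC)$.
As $k\otimes_BC$ is finite-dimensional and $\Lambda$ is Koszul, $C$ has finite regularity over $E$.
Since $E$ is Koszul, a high truncation of $C$ has a linear resolution.
So we may assume that $C$ is generated in degree $0$ and has a linear resolution.
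By Koszul duality for modules \cite[Chapter 2, \S3]{PP}, this resolution is $\LL(M)$ for a finitely generated graded $G$-module $M$.

The functor $\LL$ is exact, so totalization extends it to a contravariant triangle functor on the bounded derived category.
One has $\LL(k)=E$ and $\LL(G)\simeq k$.
By Lemma \ref{gen}, $C$ lies in the thick closure of the twists of $E$ and $k$ in the derived category of $E$.
As $k$ vanishes in $\qgr E$, Step 1 shows that $C$ has finite projective dimension there.
Projective objects of $\qgr E$ are summands of finite sums of twists of $E$, so they are injective by Step 2.
Hence $C$ is projective.

Finally, a free cover of a finitely presented module splits in $\qgr E$, which is $\cT$.
\end{proof}

By Lemma \ref{gen} and Proposition \ref{ss}, $\EE(M)$ is finitely presented for every $M\in\db(R)$.
Call a morphism $u$ in $\db(R)$ a {\em ghost} if $\EE(u)=0$.
The next proof uses Adams resolutions and the ghost lemma; see \cite{Chr} for this technique.

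\begin{lem}\label{real}
For $M\in\db(R)$, every homomorphism $\EE(M)\to E$ is induced by a morphism $k\to M$ in $\db(R)$.
\end{lem}

\begin{proof}
Generators of $\EE(M)$ give an exact triangle $M'\xrightarrow{g}M\xrightarrow{a}W\xrightarrow{b}M'[1]$, where $W$ is a finite sum of shifts of $k$ and $g$ is a ghost.
It induces an exact sequence
\begin{equation}\label{adams}
0\to\EE(M'[1])\to\EE(W)\to\EE(M)\to0.
\end{equation}

We first prove that if $\EE(M)$ embeds in a finitely generated free module, then every ghost $u:k\to M$ is zero.
Since $au=0$, we can write $u=gu'$.
Proposition \ref{ss} gives $\Ext_E^1(\EE(M),E(i))=0$ for all $i$.
By \eqref{adams}, the map $\EE(u'):\EE(M')\to E$ therefore extends to $\EE(W[-1])$.
So $\EE(u')=\EE(b[-1]v)$ for some $v:k\to W[-1]$.
Replacing $u'$ by $u'-b[-1]v$, we may assume that $u'$ is a ghost.
As $M'$ satisfies the same hypothesis as $M$, we can repeat the argument.
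Thus $u$ is a composite of arbitrarily many ghosts.

The complex $K\otimes M$ is built from shifts of $k$ by finitely many cones.
By induction on their number, any sufficiently long composite of ghosts ending in $M$ vanishes after composition with $M\to K\otimes M$.
On the other hand, $\Hom(k,M)\to\Hom(k,K\otimes M)$ is injective, because $\m$ annihilates $\Hom(k,N)$ for every complex $N$.
Hence $u=0$.

Now let $M$ be arbitrary, and let $\phi:\EE(M)\to E$ be a homomorphism.
Write $\phi\EE(a)=\EE(v)$ with $v:k\to W$.
Then $bv$ is a ghost, so it is zero by \eqref{adams} and what we just proved.
Hence $v=au$ for some $u:k\to M$, and $\EE(u)=\phi$ because $\EE(a)$ is surjective.
\end{proof}

Here is the main result of this section.

\begin{thm}\label{suff}
If $R$ satisfies $\cM$, then $\EE:\ds(R)^{\mathsf{op}}\to\qgr E$ is fully faithful, and $\ds(R)$ is split.
\end{thm}

\begin{proof}
We must show that
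$$
\Hom_{\ds(R)}(N,M)\to\Hom_{\qgr E}(\EE(M),\EE(N))
$$
is bijective.
Both sides are cohomological in $N$, since $\EE(M)$ is projective in $\qgr E$.
By Lemma \ref{gen} it is enough to treat $N=k$ and all $M$.

Represent $M$ by its minimal free resolution, and let $\tau:M\to M_{\ge n}$ be the projection onto the hard truncation.
Then $\tau$ is invertible in $\ds(R)$, and $\EE(\tau)$ is the inclusion $\EE(M)_{\ge n}\to\EE(M)$.
Surjectivity follows by applying Lemma \ref{real} to $M_{\ge n}$.

Take an element of the kernel.
After replacing $M$ by an isomorphic object of $\ds(R)$, it is represented by a morphism $u:k\to M$ in $\db(R)$.
After a truncation, $u$ is a ghost.
An exact triangle $k\xrightarrow{u}M\to M''\xrightarrow{w}k[1]$ then gives an exact sequence
$$
0\to\EE(k[1])\xrightarrow{\EE(w)}\EE(M'')\to\EE(M)\to0.
$$
Replacing $u$ by $\tau u$ replaces this sequence by its pullback to $\EE(M)_{\ge n}$.
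By $\cT$ we may thus assume that it splits.
Lemma \ref{real} provides $v:k[1]\to M''$ with $\EE(wv)=1$.
Then $wv=1$, and so $u=0$.

Every morphism of $\qgr E$ is split by Proposition \ref{ss}.
By full faithfulness the same holds in $\ds(R)$.
\end{proof}

\section{Splitting and the Golod property}\label{s5}

We turn to the converse of Theorem \ref{suff}.
This section is devoted to the following result.

\begin{thm}\label{golod}
If $k$ has characteristic zero and $\thick k$ is split, then $R$ is Golod.
\end{thm}

The proof rests on three lemmas, in which the hypotheses of the theorem are in force.
The first reduces the problem to finiteness of global dimension.

\begin{lem}\label{g1}
The algebra $U\pi^{\ge n}$ has global dimension at most one for $n\gg0$.
If $B$ has finite global dimension, then it has global dimension at most one.
\end{lem}

\begin{proof}
By Proposition \ref{tail}, the module $E_{\ge1}$ is finitely presented, and $E_{\ge n}\to E_{\ge1}$ factors through a free module for $n\gg0$.
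Put $W=E/E_{\ge n}$, and let $D$ be a Hopf subalgebra of $E$.
Over $D$, the modules $E_{\ge n}$ and $E_{\ge1}$ are first syzygies of $W$ and $k$.
Hence the surjection $W\to k$ induces the zero map
\begin{equation}\label{zero}
\Ext_D^i(k,N)\to\Ext_D^i(W,N)
\end{equation}
for all $i\ge2$ and all graded $D$-modules $N$.
Here we take Ext in all internal degrees.
For $D=U\pi^{\ge n}$ the action on $W$ is trivial, so $W\to k$ splits and $\Ext_D^2(k,-)=0$.

Now let $D=B$, and suppose that its global dimension is $g$ with $2\le g<\infty$.
Then $\Ext_B^g(k,B)\ne0$, since it surjects onto $\Ext_B^g(k,k)$.
For $N=B$, the Hopf structure identifies \eqref{zero} with the map on $\Ext_B^i(k,-)$ induced by the inclusion $B\to\Hom_k(W,B)$.
The cokernel of this inclusion has a finite filtration whose factors are shifts of $B$, so it is free.
Hence the inclusion splits, and \eqref{zero} is injective.
For $i=g$ this is a contradiction.
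\end{proof}

The second lemma is the key step.
We show that an odd element of square zero would be unobstructed, in the sense of the usual deformation theory of Maurer--Cartan elements.
The resulting complex cannot exist over a ring.

\begin{lem}\label{g2}
Let $m\ge3$ be odd, and let $\overline k$ be an algebraic closure of $k$.
No nonzero $\xi\in\pi^m\otimes_k\overline k$ satisfies $\xi^2=0$.
\end{lem}

\begin{proof}
Suppose that such a $\xi$ exists.
It is defined over a finite extension $l$ of $k$.
Lifting the minimal polynomial of a primitive element gives a flat local $R$-algebra $R'$ with $R'/\m R'=l$.
Its Yoneda algebra is $E\otimes l$ and its homotopy Lie algebra is $\pi\otimes l$.
A finitely presented $(E\otimes l)$-module $C$ is finitely presented over $E$, and it is a direct summand of $C\otimes_kl$ by separability.
So $E\otimes l$ satisfies $\cT$.
The rest of the proof uses only $\cT$, and we may therefore assume that $\xi\in\pi^m$.

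{\em Step 1: the differential $[\xi,-]$ on $\pi$ has no homology in even degrees.}
Left multiplication by $\xi$ is a differential on every $E$-module.
It is exact on free modules, since $E$ is free over $k[\xi]/(\xi^2)$.
By $\cT$, its homology on $C=E/E\xi$ vanishes in high degrees, and so is finite-dimensional.
Freeness on the other side shows that $E\xi$ is a shift of $C$.

The differential $[\xi,-]$ on $E$ preserves $E\xi$, and it agrees with left multiplication by $\xi$ on both $E\xi$ and $C$.
Hence $\HH(E,[\xi,-])$ is finite-dimensional.
In characteristic zero, symmetrization identifies the complex $E$ with the graded symmetric algebra on the complex $\pi$.
So $\HH(E,[\xi,-])$ is the graded symmetric algebra on $\HH(\pi,[\xi,-])$; see \cite[Appendix B]{Qu}.
A nonzero even class would make it infinite-dimensional.

{\em Step 2: deforming the differential of $F$.}
Let $\theta_0=\partial$ be the differential of $F$, and let $\theta_1\in\g^m$ be a cocycle representing $\xi$.
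We construct elements $\theta_r\in\g^{r(m-1)+1}$, all of odd degree, such that
\begin{equation}\label{mc}
\textstyle\sum_{i+j=r}\theta_i\theta_j=0\qquad\text{for all }r\ge0.
\end{equation}
The equations for $r=0,1$ hold, and $\theta_2$ exists because $\xi^2=0$ in $\pi$.

Let $r\ge3$, and suppose that $\theta_0,\dots,\theta_{r-1}$ satisfy the equations of index less than $r$.
With a central variable $t$, put $\Theta=\sum_{i<r}t^i\theta_i$.
Then
$$
\Theta^2=\tfrac12[\Theta,\Theta]=t^r\omega+t^{r+1}\omega'+\cdots
$$
with $\omega,\omega'\in\g$ of even degree.
The identity $[\Theta,\Theta^2]=0$ gives $[\partial,\omega]=0$ and $[\theta_1,\omega]+[\partial,\omega']=0$.
So the class of $\omega$ in $\pi$ commutes with $\xi$.
By Step 1 there is a cocycle $\eta\in\g^{(r-1)(m-1)+1}$ such that $\omega-[\theta_1,\eta]$ is a coboundary.
Replace $\theta_{r-1}$ by $\theta_{r-1}-\eta$.
This preserves the earlier equations and changes $\omega$ into $\omega-[\theta_1,\eta]$.
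We can now choose $\theta_r$ with $[\partial,\theta_r]=-\omega$, which is the $r$th equation.
Each $\theta_i$ is modified at most once and $\theta_1$ is never modified, so we obtain \eqref{mc}.

{\em Step 3: the contradiction.}
Give $t$ the homological degree $m-1$, which is even and positive.
Let $N=F\otimes_RR[t,t^{-1}]$, with differential $\sum_{r\ge0}t^r\theta_r$.
This sum is finite on each element, as $F$ is bounded below.
The complex $N$ is the increasing union of the subcomplexes $t^jF[t]$ as $j\to-\infty$.
These are bounded below complexes of free modules, so $N\otimes_R-$ preserves quasi-isomorphisms.

The quotient $t^jF[t]/t^{j+1}F[t]$ is a shift of $F$, with homology $k$ in the even degree $j(m-1)$.
It follows that $\HH_i(N)\cong k$ if $m-1$ divides $i$, and $\HH_i(N)=0$ otherwise.
If a complex has nonzero homology annihilated by a power of $\m$, then so has the cone of multiplication by any element of $\m$ on it.
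Therefore $\HH(N\otimes_RK)\ne0$.

We claim that $N\otimes_Rk$ is exact.
On $F\otimes k$ the map $\theta_0$ is zero.
The map $\theta_1$ is dual to right multiplication by $\xi$ on $E$, so its kernel equals its image.
Let $z=\sum_{j\ge j_0}t^jz_j$ be a cycle of degree $i$ in $N\otimes k$.
Then $\theta_1z_{j_0}=0$, so $z_{j_0}=\theta_1w$ for some $w$.
Subtracting the boundary of $t^{j_0-1}w$ increases $j_0$.
Once $j_0(m-1)>i$ the cycle is zero, which proves the claim.

Since $K$ lies in the thick subcategory of $\db(R)$ generated by $k$, the claim implies that $N\otimes_RK$ is exact.
This is a contradiction.
\end{proof}

\begin{lem}\label{g3}
Let $m\ge2$.
If $U\pi^{\ge m+1}$ has finite global dimension, then so has $U\pi^{\ge m}$.
\end{lem}

\begin{proof}
We use Remark \ref{ce}(3).
A basis $t_1,\dots,t_s$ of $(\pi^m)^*$ consists of cycles of $A^{(m)}$, and $A^{(m)}/(t_1,\dots,t_s)=A^{(m+1)}$.

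If $m$ is even, then the $t_i$ are exterior variables.
The powers of the ideal they generate form a finite filtration of $A^{(m)}$, whose factors are finite sums of shifts of $A^{(m+1)}$.
So $\HH(A^{(m)})$ is bounded in weight.

If $m$ is odd, then the $t_i$ are polynomial variables.
In $A^{(m)}$, the boundaries $\delta x$ with $x\in(\pi^{2m})^*$ are quadrics in the $t_i$.
Their common zeros over $\overline k$ are the elements of square zero in $\pi^m\otimes\overline k$.
By Lemma \ref{g2} and the Nullstellensatz, $t_1^a,\dots,t_s^a$ are boundaries for some $a$.
Hence the Koszul complex of $A^{(m)}$ on these elements has $A^{(m)}$ as a direct summand.
As they form a regular sequence, this Koszul complex is quasi-isomorphic to $A^{(m)}/(t_1^a,\dots,t_s^a)$.
The latter has a finite filtration as in the even case, so again $\HH(A^{(m)})$ is bounded in weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{golod}]
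By Lemmas \ref{g1} and \ref{g3} and descending induction, $B=U\pi^{\ge2}$ has finite global dimension.
By Lemma \ref{g1} this dimension is at most one.
So $\Tor_2^B(k,k)=0$, that is, a minimal presentation of $\pi^{\ge2}$ has no relations.
Thus $\pi^{\ge2}$ is free, and $R$ is Golod by Remark \ref{lie}(3).
\end{proof}

\section{Regularity for resolving subcategories and tangent cones}\label{s6}

In this final section we recover $\cM$ from $\cT$ and deduce the theorems of the introduction.
The residue field is again arbitrary.

\begin{thm}\label{cone}
If $R$ is Golod and $E$ satisfies $\cT$, then $R$ satisfies $\cM$.
\end{thm}

\begin{proof}
We work with the DG algebra $A$ of Remark \ref{ce}, and prove three claims.

\begin{claim}\label{c1}
Let $\p\ne P_+$ be a homogeneous prime of $P$ containing the kernel of $P\to\tg$, and let $\kappa$ be the residue field of $P_\p$.
Then $\Tor^{A_\p}(\kappa,\kappa)$ is finite-dimensional over $\kappa$.
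\end{claim}

\begin{proof}[Proof of Claim]
Choose $r$ so large that $M=(P/\p)_{\ge r}(r)$ has a linear resolution over $P$.
The complex $k\otimes_B\LL(M)=\Lambda\otimes M^*$ is dual to the Koszul complex of $M$.
Its homology at $\Lambda^i\otimes M_p^*$ is dual to $\Tor_i^P(M,k)_{i+p}$, which vanishes for $p>0$.
Now $\LL(M)$ is a nonnegative complex of finitely generated graded free $B$-modules, so it is the direct sum of a minimal complex and a contractible one.
The minimal summand must be concentrated in degree $0$.
Thus $\LL(M)$ is a linear free resolution of the finitely presented $E$-module $C=\HH_0(\LL(M))$.

By Remark \ref{ce}(2), the homology of $A\otimes C^*$ is concentrated in degree $0$, where it has the same Hilbert function as $M$.
This homology is the cokernel of $\tg\otimes C_1^*\to\tg\otimes C_0^*$, with $C_0^*=M_0$ and $C_1^*=\Ker(P_1\otimes M_0\to M_1)$.
It surjects onto $M$, and hence is isomorphic to $M$.
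So $A\otimes C^*$ is a semifree resolution of $M$.
Since $M_\p=\kappa$, we get
$$
\Tor^{A_\p}(\kappa,\kappa)=\HH(\kappa\otimes C^*).
$$
Likewise $A\otimes E^*$ is a semifree resolution of $k$.
As $k_\p=0$, the complex $\kappa\otimes E^*$ is exact.
By $\cT$, the map $\kappa\otimes C^*\to\kappa\otimes(C_{\ge n})^*$ factors through an exact complex for some $n$.
It is bijective on homology in degrees greater than $n$, so this homology is zero.
Each term of $\kappa\otimes C^*$ is finite-dimensional, and the claim follows.
\end{proof}

The next claim is proved by an argument of the kind used for amplitude inequalities; compare \cite{Jo}.

\begin{claim}\label{c2}
The map $A\to\tg$ is a quasi-isomorphism, and $\reg\tg\le1$.
\end{claim}

\begin{proof}[Proof of Claim]
Regard $A$ as a complex of finitely generated graded free $P$-modules, the internal degree being weight plus homological degree.
We have $A\otimes_Pk=A^{(2)}$.
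By Remark \ref{lie}(3), its homology is $k\oplus V^*$, where $V^*$ has weight one and lies in homological degrees $1,\dots,e$.
So $A$ is homotopy equivalent over $P$ to a minimal complex of length at most $e$, whose $i$th term is generated in degree $i+1$ for $i\ge1$.
It remains to show that $s=\sup\{i\mid\HH_i(A)\ne0\}$ is zero.

Suppose that $s>0$, and let $\p$ be an associated prime of the $P$-module $\HH_s(A)$.
It is homogeneous and contains the kernel of $P\to\tg$.
Let $U\ne0$ be a semifree DG $A_\p$-module with a finite basis such that $\partial U\subseteq(\p+A_{>0})U$.
Let $b_i$ be the number of basis elements of degree $i$, and let $q$ be the largest $i$ with $b_i\ne0$.
Filtering $U$ by the degrees of the basis elements gives a spectral sequence converging to $\HH(U)$.
Its first page has terms $\HH_j(A_\p)^{b_i}$, and the differentials on that page are matrices with entries in $\p P_\p$.
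The corner term $(i,j)=(q,s)$ contains a nonzero element annihilated by $\p$.
This element is a cycle, and it survives for degree reasons.
Hence
$$
\HH_{q+s}(U)\ne0.
$$

If $\p\ne P_+$, take for $U$ a minimal semifree resolution of $\kappa$.
It has a finite basis by Claim \ref{c1}, and its homology lies in degree $0<q+s$.
If $\p=P_+$, take for $U$ the Koszul complex of $A_\p$ on $x_1,\dots,x_e$.
Then $q=e$, and $\HH(U)\cong\HH(A\otimes_Pk)$ vanishes above degree $e$.
In both cases we have a contradiction.
\end{proof}

The last claim is a variant for local rings of a theorem of Positselski and Vishik \cite{PV}.

\begin{claim}\label{c3}
The surjection $\tg\to G$ is an isomorphism.
\end{claim}

\begin{proof}[Proof of Claim]
By Claim \ref{c2}, the complex $\tg\otimes E^*=\tg\otimes_A(A\otimes E^*)$ is a free resolution of $k$ over $\tg$.
Suppose that $J=\Ker(\tg\to G)$ is nonzero, and let $c\ge2$ be its least degree.
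Since $\HH_1(G\otimes E^*)=\Tor_1^{\tg}(G,k)=J/\tg_+J$, there is a cycle $\overline z\in G_{c-1}\otimes E_1^*$ that is not a boundary.

Using Remark \ref{ce}(1), lift $\overline z$ to $z\in\m^{c-1}F_1$.
Then $\partial z\in\m^{c+1}=\partial(\m^cF_1)$, so the lift can be chosen with $\partial z=0$.
Write $z=\partial w$ with $w\in\m^jF_2$.
If $j<c-2$, then the class of $w$ in $G_j\otimes E_2^*$ is a cycle.
It is a boundary, because $G$ and $\tg$ agree in degrees less than $c$.
Subtracting a boundary from $w$, we can therefore increase $j$.
We eventually reach $w\in\m^{c-2}F_2$, and then $\overline z$ is a boundary, contrary to its choice.
\end{proof}

Claims \ref{c2} and \ref{c3} give $\reg G\le1$.
Together with Claim \ref{c1}, they show that $\Tor^{G_\p}(\kappa,\kappa)$ is finite-dimensional for every $\p\in\Proj G$.
So $G_\p$ is regular.
It is faithfully flat over the local ring of $\Proj G$ at $\p$, which is therefore regular too.
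\end{proof}

Over a Gorenstein ring, Auslander--Reiten duality can replace Section \ref{s5}, and it applies to any nonzero subcategory.

\begin{prop}\label{gor}
Let $R$ be Gorenstein.
If $\ds(R)$ has a nonzero split triangulated subcategory $\T$, then $R$ is a hypersurface satisfying $\cM$.
\end{prop}

\begin{proof}
For $0\ne X\in\T$, the object $K\otimes X$ lies in $\T\cap\thick k$.
It is nonzero, since it has infinitely many nonzero Betti numbers.
So we may assume that $\T\subseteq\thick k$.
Identify $\ds(R)$ with $\lcm(R)$ \cite{Bu}.
Morphism modules in this category commute with completion, and those in $\thick k$ have finite length.
Hence completion is fully faithful on $\T$.
We may thus assume that $R$ is complete and, by Remark \ref{basic}(3), that $\T$ is thick.

Now $\lcm(R)$ is a Krull--Schmidt category.
Since $\T$ is split, a nonzero morphism between indecomposable objects of $\T$ is invertible.
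Let $M\in\T$ be a nonfree indecomposable maximal Cohen--Macaulay module, and put $d=\dim R$.
As $M$ is locally free on the punctured spectrum, Auslander--Reiten duality \cite[(3.10), (3.11)]{Yo} gives
$$
\lhom_R(N,M[d-1])\cong\lhom_R(M,N)^\vee,
$$
naturally in $N\in\lcm(R)$, where $(-)^\vee$ is the Matlis dual.
Taking $N=M$ yields a nonzero morphism $M\to M[d-1]$, which is invertible.
So there are natural isomorphisms $\eta_N:\lhom_R(N,M)\to\lhom_R(M,N)^\vee$.

Given $0\ne f\in\lhom_R(M,N)$, choose $g$ with $\eta_N(g)(f)\ne0$.
By naturality $\eta_M(gf)(1)\ne0$, so $gf$ is nonzero and hence invertible.
Thus every nonzero morphism from $M$ in $\ds(R)$ is a split monomorphism.
A surjection $M\to k$ is such a morphism, since $\Hom_{\ds(R)}(M,k)=\lhom_R(M,k)=\Hom_R(M,k)$.
So $M$ is a direct summand of $k$ in $\ds(R)$.

The same holds for every shift of $M$.
Hence the syzygies of $M$ fall into finitely many isomorphism classes, and $M$ has bounded Betti numbers.
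Moreover, $M$ is a direct summand of the module $\syz^dk$.
We conclude as in Avramov's theorem on summands of syzygies of $k$ \cite{Av96}.
Up to a shift, $\EE(M)$ is a nonzero submodule of $E$, and $E$ is free over the domain $U\pi^{\mathrm{even}}$.
So a shift of $U\pi^{\mathrm{even}}$ embeds in $\EE(M)$, whose Hilbert function is bounded.
This forces $\dim_k\pi^2\le1$, that is, $R$ is a hypersurface.

A hypersurface is Golod, and every nonzero thick subcategory of its singularity category contains $k$ \cite[Proposition 5.10]{T23}.
Thus $\thick k$ is split, and $\cM$ follows from Proposition \ref{tail} and Theorem \ref{cone}.
\end{proof}

We can now prove the remaining theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thmb}]
Theorem \ref{suff} gives (5) $\Rightarrow$ (4), and Theorem \ref{thma} gives (4) $\Rightarrow$ (2).
The implications (2) $\Rightarrow$ (1) $\Rightarrow$ (3) are clear.
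None of these needs an assumption on $R$.

Assume (3).
Then $\st(\X)$ contains $k$ and is split by Theorem \ref{thma}.
So $\thick k$ is split by Remark \ref{basic}(3).
If $R$ is Gorenstein, then (5) follows from Proposition \ref{gor}.
In the other two cases $R$ is Golod, by assumption or by Theorem \ref{golod}.
Then (5) follows from Proposition \ref{tail} and Theorem \ref{cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmc}]
Condition (1) says that $\st(\X)=0$; in particular, it holds if $R$ is regular.
The tangent cone of a hypersurface is defined by the initial form of its equation.
So condition (2) says that $R$ is a nonregular hypersurface satisfying $\cM$.
The assertion now follows from Theorems \ref{thma} and \ref{suff} and Proposition \ref{gor}.
\end{proof}

We close with some applications.
Following Takahashi \cite{T23}, the ring $R$ is called {\em dominant} if every nonzero thick subcategory of $\ds(R)$ contains $k$.
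Kobayashi and Mifune \cite[Theorem 1.1]{KM} have recently proved that every Golod ring is dominant.

\begin{cor}
Assume that $R$ is Golod, or that $R$ is dominant and $k$ has characteristic zero.
Let $\X$ be a quasi-resolving subcategory of $\mod R$.
Then $\underline\X$ is regular if and only if all modules in $\X$ have finite projective dimension or $R$ satisfies $\cM$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorems \ref{thma} and \ref{suff}.
Conversely, if $\st(\X)$ is nonzero and split, then $\thick k$ is split by dominance.
Apply Proposition \ref{tail} and Theorems \ref{golod} and \ref{cone}.
\end{proof}

For Cohen--Macaulay rings the classification becomes a list.

\begin{cor}\label{cm}
Let $R$ be Cohen--Macaulay of dimension $d$, with $k$ algebraically closed of characteristic zero.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item
$\lcm(R)$ is regular.
\item
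$R$ has minimal multiplicity, and $\Proj G$ is smooth.
\item
One of the following holds.
\begin{enumerate}[\rm(a)]
\item
$d=0$ and $\m^2=0$.
\item
$d=1$ and $G\cong k[x_1,\dots,x_e]/(x_ix_j\mid i<j)$.
\item
$d\ge2$, and $G$ is the homogeneous coordinate ring of a smooth quadric, of a smooth rational normal scroll (possibly a curve), or of the Veronese surface in $\mathbb{P}^5$.
\end{enumerate}
\end{enumerate}
\end{cor}

\begin{proof}
The category $\cm(R)$ is resolving and contains $\syz^dk$.
So (1) is equivalent to $\cM$ by Theorem \ref{thmb}.

If $\reg G\le1$, then the quotient of $G$ by $d$ general linear forms is artinian of regularity at most one, so it vanishes in degree two.
Hence $\m^2=\mathfrak{q}\m$ for a parameter ideal $\mathfrak{q}$, and $R$ has minimal multiplicity.
Conversely, if $R$ has minimal multiplicity, then $G$ is Cohen--Macaulay by Sally's theorem \cite{Sa}.
Its artinian reduction vanishes in degree two, so $\reg G\le1$.
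This proves (1) $\Leftrightarrow$ (2).

Assume (2).
The case $d=0$ is clear.
For $d\ge1$ the Cohen--Macaulay ring $G$ is regular away from $G_+$, hence reduced, and it has multiplicity $e-d+1$.
If $d=1$, it is the coordinate ring of $e$ points spanning $\mathbb{P}^{e-1}$, which gives (b).
If $d\ge2$, it is normal by Serre's criterion, so $\Proj G$ is a smooth variety of minimal degree.
The theorem of Del Pezzo and Bertini \cite{EH} gives (c).
Finally, all the rings in (3) satisfy (2).
\end{proof}

\begin{ex}
Let $k$ be any field.
\begin{enumerate}[(1)]
\item
The rings $k[[x,y]]/(x^2,xy)$ and $k[[x,y,z,w]]/(xz,xw,yz,yw)$ are not Cohen--Macaulay.
They satisfy $\cM$, with $\Proj G$ a reduced point and a pair of skew lines, respectively.
So all their resolving subcategories have regular stable categories.
The same holds for the mixed characteristic ring $\Z_p[[x,y]]/(xy-p^2)$.
\item
The Golod ring $R=k[[t^3,t^4,t^5]]$ has minimal multiplicity and an isolated singularity, but $\Proj G$ is not reduced.
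So $\underline\X$ is regular only when all modules in $\X$ have finite projective dimension.
\end{enumerate}
\end{ex}

\begin{rem}
We do not know whether the implication (3) $\Rightarrow$ (5) of Theorem \ref{thmb} holds for rings of positive residue characteristic that are not assumed Gorenstein or Golod.
It would suffice to prove Lemma \ref{g2} for them.
Our proof of that lemma uses symmetrization, which is not available in positive characteristic.
\end{rem}

\end{document}
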